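\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\pt}{\mathbin{\vcenter{\hbox{$\scriptscriptstyle\bullet$}}}}

\title{Trailing zeros and substitutions in Cantor real numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a attached to every Parry alternate base $B$ an explicit substitution, and proved that it is primitive and fixes the word $v_B$ coding the gaps between $B$-integers. We give a short proof of this theorem which starts from the greedy algorithm and quotes no other result. The fixed point property is obtained by counting trailing zeros and following the units digit. Primitivity is read from a formula for the iterates of the substitution. Lexicographic admissibility conditions, automata and matrices are not needed. We also recover the $S$-adic description of the gaps for an arbitrary Cantor real base, the characterization of Parry alternate bases by their gaps, and the fact that an alternate base is determined by its quasi-greedy expansions of $1$.
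\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Introduction}

The link between substitutions and numeration in a real base $\beta>1$ goes back to Thurston~\cite{Thurston} and Fabre~\cite{Fabre}. When $\beta$ is a Parry number, the numbers whose greedy expansion has no fractional part are separated by gaps of finitely many lengths, and the order in which these gaps appear is governed by a primitive substitution. Burd\'ik et al.~\cite{BFGK} used these numbers, called $\beta$-integers, as coordinates for quasicrystals.

In a Cantor real base $B$, studied by Caalim and Demegillo~\cite{CD} and by Charlier and Cisternino~\cite{CC}, the base may change from one position to the next. A periodic Cantor real base is called alternate. Charlier, Cisternino, Mas\'akov\'a and Pelantov\'a~\cite{CCMP} defined the $B$-integers and extended the classical picture to them. Their main result \cite[Theorem~22]{CCMP} concerns a Parry alternate base $B$ of period $p$. It states that a composition of $p$ explicit substitutions is primitive and fixes a word $v_B$ which codes the gaps between $B$-integers. (Statement numbers and comparisons refer to the arXiv version of December 2023.)

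The proof in~\cite{CCMP} is the only earlier one that we know of; the subsequent paper~\cite{CKMP} takes the substitutive description of the gaps from there. That proof has two parts. For the fixed point, the largest $B$-integers of each length are compared with those of the shifted base, and their digits are then identified by means of the Parry-type admissibility theorem of~\cite{CC}. For primitivity, an automaton is introduced, the blocks of its adjacency matrix are matched with the incidence matrices of the $p$ substitutions, and a cycle through all its states is constructed.

The purpose of this note is to replace both parts by direct arguments. We pass from a $B$-integer to its predecessor by borrowing, just as one passes from $5000$ to $4999$ in base ten. Since the quasi-greedy expansions of $1$ are left limits of greedy expansions, they appear in place of the nines without any admissibility test. The gap word is then the sequence of the numbers of trailing zeros, and the substitution records how far the units digit climbs before it returns to $0$. Iterating the substitution gives a formula whose exponents are consecutive digits of a single quasi-greedy expansion. Primitivity follows because these digits cannot all vanish.

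Several ingredients have classical counterparts. For a constant base, the predecessor rule and the count of trailing zeros are used by Bernat, Mas\'akov\'a and Pelantov\'a~\cite{BMP}, the description of left limits of greedy expansions is standard (see~\cite{dVKL}), and our formula for the iterates extends the usual recurrence for Fabre's substitutions. Steiner~\cite{Steiner} gives another direct treatment of $\beta$-integers. For Cantor real bases, the substitutions and the statements reproved below come from~\cite{CCMP}, except where we say otherwise. Our contribution is the shorter route to them.

Sections~\ref{Sec:Words} and~\ref{Sec:Bases} contain the definitions and two lemmas on the greedy algorithm. The gap word of an arbitrary Cantor real base is described in Section~\ref{Sec:Integers}, and the main theorem is proved in Section~\ref{Sec:Alternate}. Section~\ref{Sec:Distances}, on which that proof does not depend, treats the lengths of the gaps and the uniqueness of the base. An example is worked out in Section~\ref{Sec:Example}.

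\section{Words and substitutions}
\label{Sec:Words}

Our alphabets are $\N=\{0,1,2,\ldots\}$ and its finite subsets. A \emph{morphism} is a map between sets of finite words which respects concatenation. All morphisms below send letters to non-empty words, so they also act on infinite words, letter by letter. A morphism from the words over an alphabet to themselves is a \emph{substitution} if the image of some letter begins with that letter and has length at least $2$.

A substitution $\varphi$ over a finite alphabet $\A$ is \emph{primitive} if there exists $k\ge1$ such that, for every $a\in\A$, all letters of $\A$ occur in $\varphi^k(a)$. This is the same as asking that a power of its incidence matrix be positive.

\section{Greedy and quasi-greedy expansions}
\label{Sec:Bases}

Let $B=(\beta_n)_{n\in\Z}$ be a sequence of real numbers greater than $1$, and define its \emph{weights} by $P_0=1$ and $P_{n+1}=\beta_nP_n$ for $n\in\Z$. The sequence $B$ is a \emph{two-way real Cantor base} if $P_n\to+\infty$ and $P_{-n}\to0$ as $n\to+\infty$. We fix such a base.

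The greedy algorithm computes the \emph{digits} $a_n(x)$ and the \emph{remainders} $R_n(x)$ of a real number $x\ge0$ by successive Euclidean divisions. It starts from $R_n(x)=x$ for large $n$ and proceeds downwards according to
\begin{equation}
\label{eq:greedy}
  R_{n+1}(x)=a_n(x)P_n+R_n(x),\qquad a_n(x)\in\N,\qquad 0\le R_n(x)<P_n.
\end{equation}
The \emph{$B$-expansion} of $x$ is $d_B(x)=\cdots a_1(x)a_0(x)\pt a_{-1}(x)a_{-2}(x)\cdots$, where leading zeros may be written or omitted. (In~\cite{CCMP}, the same algorithm is expressed with the normalized remainders $R_n(x)/P_n$.) By~\eqref{eq:greedy}, we have $a_n(x)<\beta_n$ and $R_n(x)=\sum_{j<n}a_j(x)P_j$, and the digits of $x$ at positions less than $n$ are those of $R_n(x)$.

For $i\in\Z$, the shifted base $S^i(B)=(\beta_{n+i})_{n\in\Z}$ has weights $P_{n+i}/P_i$. Therefore
\begin{equation}
\label{eq:shift}
  \text{the digit of $t$ at position $n$ in the base $S^i(B)$ is } a_{n+i}(P_i\,t).
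\end{equation}

\begin{lemma}
\label{Lem:Subtract}
Let $x\ge0$ and $n\in\Z$. If $0\le h\le R_n(x)$, then $x-h$ and $x$ have the same digits at positions $\ge n$, and $R_n(x-h)=R_n(x)-h$. In particular, $x-R_n(x)$ is the largest $z\in[0,x]$ such that $R_n(z)=0$.
\end{lemma}

\begin{proof}
For $j\ge n$ we have $h\le R_n(x)\le R_j(x)$. Hence subtracting $h$ from $R_{j+1}(x)$ leaves its quotient by $P_j$ unchanged and lowers the remainder by $h$. The claim follows by downward induction on $j$.
\end{proof}

The \emph{quasi-greedy expansion of $1$} is the word $d_B^*(1)$ defined by $\lim_{t\to1^-}d_B(t)=0\pt d_B^*(1)$, the limit being taken digit by digit. We write $d^*_{S^n(B)}(1)=d_{n,1}d_{n,2}\cdots$. In view of~\eqref{eq:shift}, this means that
\begin{equation}
\label{eq:limit}
  d_{n,j}=\lim_{y\to P_n^-}a_{n-j}(y)\qquad(n\in\Z,\ j\ge1).
\end{equation}
The following facts are well known~\cite{CC}. We include a proof to keep the paper self-contained.

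\begin{lemma}
\label{Lem:Quasi}
For every $n\in\Z$, the limits~\eqref{eq:limit} exist and satisfy $\sum_{j\ge1}d_{n,j}P_{n-j}=P_n$. Moreover, $d_{n,1}\ge1$, and $d_{n,j}\ge1$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Fix $J\ge1$. On $[0,P_n)$, the function $y-R_{n-J}(y)=\sum_{j=1}^Ja_{n-j}(y)P_{n-j}$ takes finitely many values. Let $z$ be the largest one. By Lemma~\ref{Lem:Subtract}, every $y\in[z,P_n)$ satisfies $y-R_{n-J}(y)=z$ and has the same digits as $z$ at positions $\ge n-J$. So the limits exist. Since $z<P_n$ and $y-z<P_{n-J}$ for all these $y$, we get
\[
  0<P_n-\sum_{j=1}^Jd_{n,j}P_{n-j}\le P_{n-J}.
\]
The upper bound gives $d_{n,1}\ge1$ for $J=1$, and the value of the series for $J\to\infty$. The lower bound then shows that the series has infinitely many non-zero terms.
\end{proof}

\section{$B$-integers and their trailing zeros}
\label{Sec:Integers}

A \emph{$B$-integer} is a number $x\ge0$ whose digits at negative positions all vanish, that is, such that $R_0(x)=0$. Each $P_n$ with $n\ge0$ is a $B$-integer, and only finitely many $B$-integers lie below it since $a_j(x)<\beta_j$. So the $B$-integers form an unbounded sequence $0=x_0<x_1=1<x_2<\cdots$.

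\begin{definition}
The \emph{gap word} of $B$ is $w_B=w_0w_1w_2\cdots$, where $w_k\in\N$ is the highest position at which the digits of $x_k$ and $x_{k+1}$ differ.
\end{definition}

\begin{lemma}[Borrowing]
\label{Lem:Borrow}
If $d_B(x_{k+1})=u\,c\,0^n\pt0^\omega$, where $u$ is a word and $c$ is a non-zero digit, then
\[
  d_B(x_k)=u\,(c-1)\,d_{n,1}\cdots d_{n,n}\pt0^\omega.
\]
In particular, $w_k=n$ is the number of trailing zeros of $x_{k+1}$ before the radix point.
\end{lemma}

\begin{proof}
For $0\le y<P_n$, put $x=x_{k+1}-(P_n-y)$. Since $R_{n+1}(x_{k+1})=cP_n\ge P_n-y$, Lemma~\ref{Lem:Subtract} shows that the digits of $x$ above position $n$ form the word $u$ and that $R_{n+1}(x)=(c-1)P_n+y$. Thus $a_n(x)=c-1$, and the lower digits of $x$ are those of $y$.

Take $y$ close to $P_n$. By~\eqref{eq:limit}, the part of $d_B(x)$ before the radix point is $u(c-1)d_{n,1}\cdots d_{n,n}$. Also $x_k\le x<x_{k+1}$, so by Lemma~\ref{Lem:Subtract} at position $0$, the number $x_k$ equals $x-R_0(x)$ and has these same digits before the radix point.
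\end{proof}

Let $\psi_B$ be the substitution over $\N$ given by $\psi_B(n)=0^{d_{n+1,n+1}}(n+1)$.

\begin{proposition}
\label{Pro:Substitution}
The substitution $\psi_B$ maps $w_{S(B)}$ to $w_B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Borrow}, the non-zero letters of $w_B$ count the trailing zeros of the positive $B$-integers with units digit $0$. By~\eqref{eq:shift}, these numbers are the positive $S(B)$-integers multiplied by $\beta_0$, and this multiplication appends one zero to the expansion. Hence the non-zero letters of $w_B$ are, in order, the letters of $w_{S(B)}$ increased by $1$.

Cut $w_B$ after each non-zero letter, and let $0^rn$ be one of the resulting blocks. We follow the units digit $a_0(x_k)$ along this block. It is $0$ at the start, since the block either begins at $x_0$ or follows a non-zero letter. By Lemma~\ref{Lem:Borrow}, it increases by $1$ across each letter $0$, and it equals $d_{n,n}$ just before the letter $n$. So $r=d_{n,n}$, and the block is $\psi_B(n-1)$.
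\end{proof}

For $N\in\N$, we set
\[
  \theta_N=\psi_B\circ\psi_{S(B)}\circ\cdots\circ\psi_{S^{N-1}(B)}
  \qquad\text{and}\qquad u_N=\theta_N(0),
\]
where $\theta_0$ is the identity. Proposition~\ref{Pro:Substitution}, applied to the shifts of $B$, gives $\theta_N(w_{S^N(B)})=w_B$.

\begin{lemma}
\label{Lem:Iterates}
For all $N,a\in\N$, we have
\begin{equation}
\label{eq:iterates}
  \theta_N(a)=u_{N-1}^{\,d_{N+a,a+1}}\;u_{N-2}^{\,d_{N+a,a+2}}\cdots u_0^{\,d_{N+a,a+N}}\;(a+N).
\end{equation}
Moreover, $u_N$ begins with $0$ and contains each of the letters $0,1,\ldots,N$.
\end{lemma}

\begin{proof}
For $N\ge1$ we have $\psi_{S^{N-1}(B)}(a)=0^{d_{N+a,a+1}}(a+1)$, hence $\theta_N(a)=u_{N-1}^{\,d_{N+a,a+1}}\,\theta_{N-1}(a+1)$. Formula~\eqref{eq:iterates} follows by induction on $N$. Taking $a=0$ and using $d_{N,1}\ge1$, we see that $u_N$ begins with $u_{N-1}$ and ends with the letter $N$. As $u_0=0$, this proves the second claim.
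\end{proof}

The $S$-adic description of the gap word \cite[Corollary~14]{CCMP} is an immediate consequence.

\begin{corollary}
\label{Cor:Sadic}
We have $w_B=\lim_{N\to\infty}\theta_N(0)$, and every $n\in\N$ occurs in $w_B$.
\end{corollary}

\begin{proof}
Every gap word begins with $0$, because $x_1=1$. So $u_N$ is a prefix of $\theta_N(w_{S^N(B)})=w_B$, and it contains the letters $0,\ldots,N$.
\end{proof}

\section{The substitution of a Parry alternate base}
\label{Sec:Alternate}

The base $B$ is \emph{alternate} of period $p\ge1$ if $S^p(B)=B$, in which case $d_{i+p,j}=d_{i,j}$. It is a \emph{Parry} alternate base if, in addition, the $p$ words $d^*_{S^i(B)}(1)$ are eventually periodic. We can then choose $\ell\ge0$ and $m\ge1$ such that
\begin{equation}
\label{eq:parry}
  d_{i,j+mp}=d_{i,j}\qquad\text{for all } i\in\Z \text{ and } j>\ell p.
\end{equation}
Any such choice is allowed, and we keep the same one for all shifts of $B$. The next definition is that of \cite[Definition~20]{CCMP}.

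\begin{definition}
Let $L=\ell p+mp$ and $\A=\{0,\ldots,L-1\}$. Let $\pi\colon\N\to\A$ be the map which is the identity on $\A$ and satisfies $\pi(n+mp)=\pi(n)$ for $n\ge\ell p$. We set $v_B=\pi(w_B)$, and we define a substitution $\varphi_B$ over $\A$ by
\[
  \varphi_B(n)=0^{d_{n+1,n+1}}(n+1)\quad\text{for } n<L-1,
  \qquad
  \varphi_B(L-1)=0^{d_{0,L}}(\ell p).
\]
\end{definition}

We can now prove the main theorem, with an explicit exponent of primitivity.

\begin{theorem}
\label{Thm:Main}
Let $B$ be a Parry alternate base of period $p$, and let $\Phi=\varphi_B\circ\varphi_{S(B)}\circ\cdots\circ\varphi_{S^{p-1}(B)}$. Then $\Phi(v_B)=v_B$ and $\Phi$ is primitive. More precisely, for every $a\in\A$, all letters of $\A$ occur in $\Phi^{2(\ell+m)}(a)$.
\end{theorem}

\begin{proof}
The word $\pi(\psi_{S^i(B)}(n))=0^{d_{i+n+1,n+1}}\,\pi(n+1)$ equals $\varphi_{S^i(B)}(n)$ for $n\in\A$. By~\eqref{eq:parry} and the periodicity of $B$, it does not change when $n\ge\ell p$ is increased by $mp$. Therefore $\pi\circ\psi_{S^i(B)}=\varphi_{S^i(B)}\circ\pi$ for all $i$, and so
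\[
  \pi\circ\theta_{kp}=\Phi^k\circ\pi\qquad\text{for all } k\in\N.
\]
Since $\theta_p(w_B)=\theta_p(w_{S^p(B)})=w_B$, the case $k=1$ gives $\Phi(v_B)=v_B$.

Now let $a\in\A$ and apply~\eqref{eq:iterates} with $N=2L$. As $p$ divides $N$, the first $L$ exponents are $d_{a,a+1},\ldots,d_{a,a+L}$. They include a full period of $d^*_{S^a(B)}(1)$, so one of them is non-zero by Lemma~\ref{Lem:Quasi}. Thus $\theta_{2L}(a)$ contains a word $u_j$ with $j\ge L$, and hence all letters of $\A$. The same is then true of $\pi(\theta_{2L}(a))=\Phi^{2(\ell+m)}(a)$.
\end{proof}

\section{Distances between $B$-integers and uniqueness of the base}
\label{Sec:Distances}

Two further results on alternate bases accompany the main theorem in~\cite{CCMP}. The first one \cite[Propositions~19 and~21]{CCMP} shows that $v_B$ does code the distances between $B$-integers. For $n\in\N$, put $\Delta_n=\sum_{j\ge1}d_{n,n+j}P_{-j}$.

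\begin{proposition}
\label{Pro:Distances}
Let $B$ be an alternate base. The distances $x_{k+1}-x_k$ take finitely many values if and only if $B$ is Parry. In that case, $x_{k+1}-x_k=\Delta_{\pi(w_k)}$ for all $k\in\N$.
\end{proposition}

\begin{proof}
If $w_k=n$, then Lemmas~\ref{Lem:Borrow} and~\ref{Lem:Quasi} give
\[
  x_{k+1}-x_k=P_n-\sum_{j=1}^nd_{n,j}P_{n-j}=\Delta_n.
\]
If $B$ is Parry, then $\Delta_n=\Delta_{\pi(n)}$ by~\eqref{eq:parry}, and there are finitely many distances.

For the converse we argue as in~\cite{CCMP}. For $y<P_n$ close to $P_n$, we have $R_0(y)=\Delta_n-(P_n-y)$. So~\eqref{eq:limit} yields $d_{n,n+j}=\lim_{t\to\Delta_n^-}a_{-j}(t)$ for $j\ge1$. Thus the number $\Delta_n$ determines the word $d_{n,n+1}d_{n,n+2}\cdots$. By Corollary~\ref{Cor:Sadic}, every $\Delta_n$ is a distance. If there are finitely many distances, then each residue class $i$ modulo $p$ contains two integers $0\le n<n'$ with $\Delta_n=\Delta_{n'}$. Hence $d_{i,n+j}=d_{i,n'+j}$ for all $j\ge1$, and $d^*_{S^i(B)}(1)$ is eventually periodic.
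\end{proof}

The second result is the uniqueness of the base. For Parry bases, it is deduced in \cite[Theorem~24]{CCMP} from the main theorem and the Perron--Frobenius theorem. Charlier, Kreczman, Mas\'akov\'a and Pelantov\'a~\cite{CKMP} proved it when all the $\beta_i$ are large enough. The general case is due to \v S\v tov\'i\v cek and Pelantov\'a~\cite{SP}, who combine a determinant inequality with either the Gale--Nikaido theorem or McLeod's mean value theorem. It also follows from the classical maximum principle for harmonic functions of a Markov chain, which we apply directly.

\begin{theorem}
\label{Thm:Unique}
Let $B=(\beta_n)_{n\in\Z}$ and $\Gamma=(\gamma_n)_{n\in\Z}$ be alternate bases of period $p$. If $d^*_{S^i(B)}(1)=d^*_{S^i(\Gamma)}(1)$ for $0\le i<p$, then $B=\Gamma$.
\end{theorem}

\begin{proof}
Let $Q_n$ be the weights of $\Gamma$, and put $f_n=Q_n/P_n$. Then $f_{n+p}=f_pf_n$ for all $n$. Exchanging the two bases if necessary, we may assume that $f_p\ge1$. Then $f_{n-p}\le f_n$, so the sequence $(f_n)_{n\le0}$ attains its maximum at some index $n$. Lemma~\ref{Lem:Quasi}, applied to both bases, gives
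\[
  \sum_{j\ge1}d_{n,j}P_{n-j}\,(f_n-f_{n-j})=f_nP_n-Q_n=0.
\]
All terms are non-negative and $d_{n,1}\ge1$, so the maximum is attained at $n-1$ too. By induction, $f_j=f_n$ for all $j\le n$. Hence $\gamma_j/\beta_j=f_{j+1}/f_j=1$ for all $j<n$, and by periodicity for all $j$.
\end{proof}

\section{An example}
\label{Sec:Example}

We take the base of period $2$ used as an illustration in~\cite{CCMP}, namely $\beta_0=\frac{5+\sqrt{13}}6$ and $\beta_1=\frac{1+\sqrt{13}}2$. Here $d_B^*(1)=20(01)^\omega$ and $d^*_{S(B)}(1)=(10)^\omega$, so we may choose $\ell=m=1$. The expansions of $x_1,\ldots,x_{12}$ and their numbers of trailing zeros are as follows.
\[
\begin{array}{c|cccccccccccc}
d_B(x_{k+1})&1&10&11&20&100&101&1000&1001&1010&1011&1020&1100\\
\hline
w_k&0&1&0&1&2&0&3&0&1&0&1&2
\end{array}
\]
For instance, borrowing from $1100$ gives $10\,d_{2,1}d_{2,2}=1020$, and borrowing from $1000$ gives $d_{3,1}d_{3,2}d_{3,3}=101$. We have $u_0=0$ and $u_1=01$, and~\eqref{eq:iterates} yields
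\[
  \theta_2(0)=u_1^2u_0^0\,2,\qquad
  \theta_2(1)=u_1^0u_0^1\,3,\qquad
  \theta_2(2)=u_1^0u_0^1\,4,\qquad
  \theta_2(3)=u_1^0u_0^1\,5.
\]
Since $\pi(4)=2$ and $\pi(5)=3$, we find
\[
  \Phi\colon\quad 0\mapsto01012,\qquad 1\mapsto03,\qquad 2\mapsto02,\qquad 3\mapsto03,
\]
in agreement with the computation in~\cite{CCMP}.

\end{document}
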